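\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\lpl}{\lambda_1^+}
\newcommand{\lmin}{\lambda_1^-}
\newcommand{\fipl}{\varphi_1^+}
\newcommand{\fimin}{\varphi_1^-}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}{\bf\Large The Fredholm alternative for second-order\\[2pt]
stochastic control equations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient condition for the solvability of the
Dirichlet problem for uniformly elliptic Hamilton-Jacobi-Bellman equations, at
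and between the two principal half-eigenvalues. It yields formulas for the
solvability thresholds and decides when they are attained. The formulas extend
to Isaacs equations.
\end{abstract}

\section{Introduction}

The subject of this paper is the solvability of the Dirichlet problem
\begin{equation}\label{hjb}
\left\{\begin{array}{rclcc}
H[u]:=\displaystyle\sup_{\alpha\in\mathcal A}\{L^\alpha u-f^\alpha(x)\}&=&0&\mbox{in}&\Omega,\\
u&=&0&\mbox{on}&\partial\Omega,\end{array}\right.
\end{equation}
where $L^\alpha u=\mathrm{tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u$
and $\Omega\subset\R^N$ is a smooth bounded domain. This is the
Hamilton-Jacobi-Bellman (HJB) equation for minus the optimal cost of the
following problem, see \cite{FS}. A process
$dX_t=b^{\alpha_t}(X_t)dt+\sqrt{2A^{\alpha_t}(X_t)}\,dW_t$ starts at $x$ and is
stopped at its exit time $\tau_x$ from $\Omega$. The control $\alpha_t$ is
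chosen so as to minimize
$$
J(x,\alpha)=\mathbb E\int_0^{\tau_x}f^{\alpha_t}(X_t)
\exp\Big\{\int_0^tc^{\alpha_s}(X_s)\,ds\Big\}\,dt .
$$
We assume that $\mathcal A$ is countable, that the matrices $A^\alpha$ are
equicontinuous in $\overline\Omega$, that the other data are measurable, and that
$$
\Lambda^{-1}I\le A^\alpha\le\Lambda I,\qquad |b^\alpha|\le\gamma,\qquad
|c^\alpha|\le\delta,\qquad |f^\alpha|\le\bar f\in L^p(\Omega),
$$
with $\Lambda,\gamma,\delta>0$ and $p>N$. No sign is imposed on $c^\alpha$.
Solutions of HJB equations are strong solutions in
$X=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$.

The homogeneous operator $F[u]=\sup_\alpha L^\alpha u$ has two principal
half-eigenvalues
\begin{equation}\label{eig}
\lambda_1^\pm=\sup\{\lambda\ |\ \exists\,\psi\in C(\overline\Omega):\
\pm\psi>0,\ \pm(F[\psi]+\lambda\psi)\le0\mbox{ in }\Omega\},
\end{equation}
with eigenfunctions $\fipl>0$ and $\fimin<0$, see \cite{L}, \cite{QS} (the
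inequalities in \eqref{eig} are in the viscosity sense). As in \cite{FQS}, we
always suppose $\lpl<\lmin$. The known results are usually stated for the
problem
\begin{equation}\label{par}
F[u]+\lambda u=t\varphi+h\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $\varphi=\fipl$, $h\in L^p(\Omega)$ and $t\in\R$. For $\lambda<\lpl$ this
problem is uniquely solvable \cite{L}, \cite{QS}, and for $\lambda$ slightly
above $\lmin$ it is again solvable for all data \cite{A}. In between there is an
obstruction. Sirakov \cite{S1} showed that for $\lpl<\lambda<\lmin$ solutions
exist exactly when $t$ is at least some number $t^*$. Felmer, Quaas and Sirakov
\cite{FQS} found thresholds $t^*_\pm$ at the two resonances
$\lambda=\lambda_1^\pm$; see also \cite{FQS2}.

These thresholds are defined indirectly, and the first two open problems in
\cite{FQS} concern them. The first is to characterize them in terms of $F$, $h$
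and $\lambda$. The second is to decide whether, at resonance, there is a
solution at the threshold or the solutions escape to infinity. Armstrong
\cite{A1} solved the first problem for $\lambda=\lpl$, by means of a
Donsker-Varadhan formula. More recently Pasinato and Sirakov \cite{PS} bounded
$t^*$ for $\lpl<\lambda<\lmin$, with constants that blow up at the ends of the
interval, and counted the solutions when $\lambda$ is close to $\lpl$. To our
knowledge no exact solvability criterion was available for
$\lpl<\lambda\le\lmin$, nor at the threshold for $\lambda=\lpl$.

We solve both problems by reducing \eqref{hjb} to the linear equations obtained
by freezing the control. By a {\it feedback} we mean a family
$m=(m_\alpha)_{\alpha\in\mathcal A}$ of nonnegative continuous functions on
$\overline\Omega$, only finitely many of them nonzero, whose sum is $1$. It is
the stationary strategy which uses the control $\alpha$ with weight
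$m_\alpha(x)$ at the point $x$. We put
$$
L_m=\sum m_\alpha L^\alpha,\qquad f_m=\sum m_\alpha f^\alpha .
$$
The operator $L_m$ has continuous leading coefficients, so the classical linear
theory applies to it. Let $\lambda(m)$ be its principal eigenvalue and
$\varphi_m^*\ge0$ the corresponding eigenfunction of the adjoint operator. We
write
$$
\av{g}_m=\int_\Omega g\,\varphi^*_m\,dx,\qquad\mbox{with the normalization }\
\av{\varphi}_m=1 .
$$
If $\lambda(m)=0$, Fredholm's theorem says that $L_mu=f_m$ is solvable if and
only if $\av{f_m}_m=0$. Our main result is the nonlinear counterpart of this
fact.

\begin{teo}\label{teo1}
Assume $\lmin\ge0$. The following statements are equivalent.
\begin{itemize}
\item[1.] Problem \eqref{hjb} has a solution.
\item[2.] There is $u\in X$ such that $H[u]\le0$.
\item[3.] There is a constant $K$ such that $\av{f_m}_m\ge-K|\lambda(m)|$ for
every feedback $m$.
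\end{itemize}
If $\lpl<0<\lmin$, they are also equivalent to
\begin{itemize}
\item[4.] $\av{f_m}_m\ge0$ for every feedback $m$ such that $\lambda(m)=0$.
\end{itemize}
\end{teo}

So, when the eigenvalues have opposite signs, either \eqref{hjb} is solvable or
a single resonant linear problem violates the Fredholm inequality in
statement~4. Statement 3 covers in addition the two resonances, including their
borderline cases.

The same condition tells when the control problem is well posed. If
$\lambda(m)>0$, let $u_m\in X$ be the solution of $L_mu_m=f_m$. By the
Feynman-Kac formula, $-u_m$ is the cost of the feedback $m$.

\begin{teo}\label{teo2}
Assume $\lmin>0$ and set $V(x)=\sup\{u_m(x)\,|\,\lambda(m)>0\}$. If \eqref{hjb}
is solvable, then $V$ is its smallest solution. If not, then $V\equiv+\infty$
in $\Omega$.
\end{teo}

We turn to problem \eqref{par}. For $\lpl<\lambda<\lmin$ we define
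\begin{equation}\label{tstar}
t^*(\lambda)=t^*(\lambda,h)=\sup\Big\{-\int_\Omega h\,\varphi_m^*\,dx\ \Big|\
\lambda(m)=\lambda\Big\}.
\end{equation}

\begin{teo}\label{teo3}
\begin{itemize}
\item[1.] If $\lpl<\lambda<\lmin$, problem \eqref{par} is solvable if and only
if $t\ge t^*(\lambda)$. For $t=t^*(\lambda)$ its solutions form a point or a
compact segment, whose direction is a positive function.
\item[2.] The limits $t^*(\lambda_1^\pm):=\lim_{\mu\to\lambda_1^\pm}t^*(\mu)$
exist. For $\lambda=\lambda_1^\pm$, problem \eqref{par} is solvable if
$t>t^*(\lambda)$ and is not solvable if $t<t^*(\lambda)$.
\item[3.] For each $\lambda\in[\lpl,\lmin]$ the map $h\mapsto t^*(\lambda,h)$ is
convex, positively homogeneous and Lipschitz in $L^p(\Omega)$, with a constant
which depends only on $N,p,\Lambda,\gamma,\delta,\Omega$.
\end{itemize}
\end{teo}

In particular $t^*(\lambda_1^\pm)$ are the numbers $t^*_\pm$ of \cite{FQS}. The
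description of the solutions at $t=t^*(\lambda)$ was obtained in \cite{PS} for
$\lambda$ close to $\lpl$. The next theorem shows that the behaviour at
resonance is governed by the slope of the curve $t^*(\mu)$ at its endpoints.

\begin{teo}\label{teo4}
Let $(\lambda,\psi)$ be $(\lpl,\fipl)$ or $(\lmin,\fimin)$.
\begin{itemize}
\item[1.] Problem \eqref{par} is solvable for $t=t^*(\lambda)$ if and only if
$$
\limsup_{\mu\to\lambda}\frac{t^*(\mu)-t^*(\lambda)}{|\mu-\lambda|}<+\infty .
$$
In this case its solutions form a half-line $\{u^*+s\psi\,|\,s\ge0\}$.
\item[2.] There is $C=C(F,\Omega,p)$ such that, for $t>t^*(\lambda)$, every
solution satisfies
$$
\Big|\frac u\psi-s(t)\Big|\le C\|t\varphi+h\|_{L^p}\ \mbox{ in }\Omega,\qquad
s(t):=\sup_{\lambda(m)\ne\lambda}\frac{-t-\av h_m}{(\lambda(m)-\lambda)\av\psi_m}.
$$
\item[3.] If $\lambda=\lmin$ and there is no solution for $t=t^*(\lambda)$, then
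the solution is unique for all $t>t^*(\lambda)$ close to $t^*(\lambda)$.
\end{itemize}
\end{teo}

For $\lambda=\lpl$ one may replace $s(t)$ by
$\sup_\mu(t^*(\mu)-t)/(\mu-\lpl)$, at the price of a bounded error. For
instance, if $t^*(\mu)-t^*(\lpl)$ is of order $(\mu-\lpl)^\beta$ with
$0<\beta<1$, then the solutions blow up like $(t-t^*(\lpl))^{1-1/\beta}$.

It was observed in \cite{FQS} that the threshold at $\lpl$ is attained for the
Fu\v c\'{\i}k operator, and \cite{A1} contains an operator for which both
possibilities occur. It turns out that the typical behaviour depends on which
coefficient is controlled.

\begin{teo}\label{teo5}
Let $\lambda=\lpl$ or $\lambda=\lmin$, and let $E$ be the set of
$h\in L^p(\Omega)$ for which \eqref{par} is solvable at $t=t^*(\lambda,h)$.
\begin{itemize}
\item[1.] If only the diffusion is controlled, that is, $b^\alpha$ and
$c^\alpha$ do not depend on $\alpha$, then $E$ is meagre in $L^p(\Omega)$.
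\item[2.] If only the discount is controlled, that is, $A^\alpha$ and $b^\alpha$
do not depend on $\alpha$, then $E=L^p(\Omega)$.
\end{itemize}
\end{teo}

Part 1 applies to Pucci's maximal operator in every smooth bounded domain.

Our last theorem removes the convexity. Consider an Isaacs operator
$$
I[u]=\inf_{\beta\in\mathcal B}F^\beta[u],\qquad
F^\beta[u]=\sup_{\alpha\in\mathcal A}L^{\alpha\beta}u,
$$
with $\mathcal B$ countable and with coefficients which satisfy the above bounds
and are uniformly Lipschitz in $\overline\Omega$. Its half-eigenvalues are
defined by \eqref{eig}, see \cite{A}. For a feedback $n$ of the second player,
that is, a feedback on $\mathcal B$, the operator $F_n=\sum n_\beta F^\beta$ is
of HJB type. Let $d(x)=\mathrm{dist}(x,\partial\Omega)$. Theorems
\ref{teo1}--\ref{teo3} hold, with the same proofs, if $\varphi=d$. We denote by
$t^*_n(\lambda)$ the threshold of $F_n$ for this choice.

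\begin{teo}\label{teo6}
Assume $\lpl(I)<\lmin(I)$, $\lambda\in[\lpl(I),\lmin(I)]$ and
$h\in C(\overline\Omega)$. Then $t^*_I(\lambda):=\inf_nt_n^*(\lambda)$ is well
defined and finite. The problem
\begin{equation}\label{isa}
I[u]+\lambda u=td+h\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
has a viscosity solution if $t>t^*_I(\lambda)$ and has none if
$t<t^*_I(\lambda)$. If $\lpl(I)<\lambda<\lmin(I)$, it is also solvable for
$t=t_I^*(\lambda)$.
\end{teo}

Together with \eqref{tstar}, this is an inf-sup formula over linear problems for
the threshold of a nonconvex equation, whose solutions need not be strong.

Some comments on related ideas are in order. Convexity of the range and dual
solvability criteria for convex semilinear equations go back to Dancer \cite{D}
and to Baras and Pierre \cite{BP}. Convex duality for controlled diffusions was
developed by Fleming and Vermes \cite{FV}. Theorems \ref{teo1} and \ref{teo2}
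resemble the results of Willems \cite{Wi} on the algebraic Riccati equation. A
separation argument, however, only describes the closure of the range, and by
Theorem \ref{teo5} the range at resonance need not be closed. It also leads to
frozen operators with merely measurable coefficients. We use a continuation
argument instead. Under the strict Fredholm inequality, a feedback which is
almost optimal for a solution cannot be resonant, so the sign of its eigenvalue
is a homotopy invariant. This is reminiscent of the preservation of stability in
Kleinman's iteration \cite{Kl}.

The method relies on the positivity of $\varphi_m^*$, and it gives no
information on resonance at higher eigenvalues. We also do not decide when the
threshold of an Isaacs operator is attained at $\lambda=\lambda_1^\pm(I)$.

The plan of the paper is the following. Section \ref{sec2} collects the known
results we need, and Section \ref{sec3} contains estimates on feedbacks.
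Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{sec4}, Theorem
\ref{teo3} in Section \ref{sec5}, Theorems \ref{teo4} and \ref{teo5} in Section
\ref{sec6}, and Theorem \ref{teo6} in Section \ref{sec7}.

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, also when $r<1$, and
$\|\cdot\|=\|\cdot\|_\infty$. We fix $q=(N+p)/2$ and $\omega=2\delta$. A constant
is called {\it universal} if it depends only on
$N,p,\Lambda,\gamma,\delta,\Omega$. Principal eigenfunctions have sup norm $1$.

\section{Preliminaries}\label{sec2}

Let $\mathcal M^\pm$ be Pucci's operators with constants $\Lambda^{-1},\Lambda$,
and let
$$
\LL^\pm[u]=\mathcal M^\pm(D^2u)\pm\gamma|Du|\pm\delta|u| .
$$
Then $\LL^-[u-v]\le H[u]-H[v]\le\LL^+[u-v]$, and the same holds for $F$ and
$L_m$. Moreover $|H[u]-F[u]|\le\bar f$ and $F[u+v]\le F[u]+F[v]$. We shall often
add to these operators a universally bounded multiple of $u$. The constant
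$\delta$ is then enlarged without mention.

\begin{teo}[\cite{QS}]\label{simple}
We have $-\delta\le\lpl\le\lmin\le C$ with $C$ universal, and
$\varphi_1^\pm\in X$.
\begin{itemize}
\item[1.] Let $v\in X\setminus\{0\}$ solve $F[v]+\lambda v=0$. If
$\lambda\le\lmin$, or if $v$ does not change sign, then $\lambda=\lambda_1^\pm$
and $v$ is a positive multiple of $\varphi_1^\pm$, for one choice of the sign.
\item[2.] If $v\in X$, $\pm v>0$ and $F[v]+\lambda_1^\pm v\ge0$, then $v$ is a
multiple of $\varphi_1^\pm$.
\end{itemize}
\end{teo}

\begin{teo}[\cite{DKL}, \cite{W}, \cite{CCKS}]\label{regul}
For each $g\in L^p(\Omega)$ the equation $H[u]-\omega u=g$ has a unique solution
in $X$, and $\|u\|_{W^{2,p}}\le C(\|g\|_p+\|\bar f\|_p)$. Here $C$ depends only
on universal quantities and on the modulus of continuity of the $A^\alpha$. The
solution depends continuously on $g$ in the sup norm.
\end{teo}

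We use this theorem through two standard consequences. Let $u_n\in X$. If $u_n$
is bounded in $L^\infty$ and $H[u_n]\to g$ in $L^p$, then a subsequence
converges in $C^1(\overline\Omega)$ and weakly in $X$ to a solution of $H[u]=g$.
If $F[u_n]/\|u_n\|\to0$ in $L^p$, then a subsequence of $u_n/\|u_n\|$ converges
in $C^1(\overline\Omega)$ to a nontrivial solution of $F[v]=0$; we call $v$ a
{\it blow-up limit}. Both facts remain true when the operator depends affinely
on a convergent real parameter, as it will below.

The following global Harnack estimates are due to Sirakov. Part 1 is stated in
this form, with the zero order term, in Section 3 of \cite{PS}.

\begin{teo}[\cite{S2}]\label{harnack}
There are universal $p_0,C>0$ such that the following holds for $v\in X$,
$v\ge0$, and $g\in L^q(\Omega)$.
\begin{itemize}
\item[1.] If $\LL^-[v]\le g$, then
$\|v/d\|_{p_0}+\|g^-\|_{p_0}\le C(\inf_\Omega v/d+\|g^+\|_q)$.
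\item[2.] If $\LL^-[v]\le|g|$ and $\LL^+[v]\ge-|g|$, then
$\sup_\Omega v/d\le C(\inf_\Omega v/d+\|g\|_q)$.
\end{itemize}
\end{teo}

Part 2 also follows from Part 1. Indeed, the global H\"older estimate and
interpolation give $\|v\|\le C(\|v\|_{p_0}+\|g\|_q)$, and the boundary Lipschitz
estimate gives $v\le C(\|v\|+\|g\|_q)d$. Part 1 contains Hopf's lemma: if
$v\ge0$, $v\not\equiv0$ and $\LL^-[v]\le0$, then $v\ge cd$ for some $c>0$.

Finally we recall the linear theory, see \cite{GT}, \cite{BNV}. For each
feedback, $\omega-L_m$ is an isomorphism from $X$ onto $L^p(\Omega)$, whose
inverse is compact and strongly positive. By the Krein-Rutman theorem
$\lambda(m)$ is algebraically simple, it has an eigenfunction $\varphi_m>0$, and
there is $\varphi_m^*\ge0$ in $L^{p'}(\Omega)$ such that
\begin{equation}\label{adj}
\av{L_mu}_m=-\lambda(m)\av u_m\qquad\mbox{for all }u\in X .
\end{equation}
If $\lambda(m)>0$, then $L_m:X\to L^p(\Omega)$ is invertible, and $L_mu\le0$
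implies $u\ge0$. The feedbacks form a convex set, and $L_m$, $f_m$ are affine in
$m$. Along any segment of feedbacks, $(\omega-L_m)^{-1}$ is continuous in the
operator norm. Hence $\lambda(m)$ and $\varphi_m^*\in L^{p'}(\Omega)$ are
continuous along segments, and so is $\av{f_m}_m$.

\section{Feedbacks and their eigenfunctions}\label{sec3}

The feedbacks have no common modulus of continuity, so there is no $W^{2,p}$
estimate valid for all $L_m$. The point of this section is that the estimates we
need are nevertheless universal. For $u\in X$ we define the {\it defect}
$$
e_m[u]=H[u]-(L_mu-f_m)\ge0 .
$$

\begin{lema}\label{dense}
For each $u\in X$ we have $\inf_m\|e_m[u]\|_p=0$.
\end{lema}
\pf The functions $g^\alpha=L^\alpha u-f^\alpha$ are dominated by one function
in $L^p(\Omega)$. Hence $\sup_\alpha g^\alpha$ is the limit in $L^p$ of maxima
over finite subsets of $\mathcal A$. Such a maximum equals
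$\sum\chi_{E_\alpha}g^\alpha$ in $\Omega$, for a finite measurable partition
$(E_\alpha)$ of $\R^N$. Mollifying the functions $\chi_{E_\alpha}$ gives
feedbacks, and we conclude by dominated convergence. \qed

The formulas in Part 3 of the next lemma go back to Lions \cite{L}.

\begin{lema}\label{unif}
There are universal $c,C,C_0>0$ such that the following holds for all feedbacks.
\begin{itemize}
\item[1.] The functions $\varphi_m$, $\fipl$ and $-\fimin$ lie between $cd$ and
$Cd$.
\item[2.] For $g\in L^p(\Omega)$ we have $|\av g_m|\le C_0\|g\|_q$. If $g\ge0$,
then $\av g_m\ge c\|g\|_{p_0}$.
\item[3.] The values $\lambda(m)$ form an interval with endpoints $\lpl$ and
$\lmin$.
\end{itemize}
\end{lema}
\pf Theorem \ref{simple}, applied to $L_m$, gives $-\delta\le\lambda(m)\le C$.
Part 1 then follows from Theorem \ref{harnack} and the boundary Lipschitz
estimate.

For Part 2, let $z\in X$ solve $\omega z-L_mz=g$. By \eqref{adj},
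$\av g_m=(\omega+\lambda(m))\av z_m$, and $\delta\le\omega+\lambda(m)\le C$. By
comparison $|z|\le w$, where $w$ solves $\mathcal M^+(D^2w)+\gamma|Dw|=-|g|$ and
vanishes on $\partial\Omega$. The $W^{2,q}$ estimate for this equation gives
$w\le C\|g\|_q\,d$. If $g\ge0$, then $z\ge0$ and $\LL^-[z]\le-g$, so
$z\ge c\|g\|_{p_0}d$ by Theorem \ref{harnack}. Since $\av d_m$ lies between two
positive universal constants, Part 2 follows.

For Part 3, we use \eqref{adj} to write
$$
(\lambda(m)-\lambda_1^\pm)\av{\varphi_1^\pm}_m
=\av{F[\varphi_1^\pm]-L_m\varphi_1^\pm}_m .
$$
The right-hand side is nonnegative, and its infimum over $m$ is zero by Lemma
\ref{dense} and Part 2. As $\pm\av{\varphi_1^\pm}_m\ge c$, we get
$\inf\lambda(m)=\lpl$ and $\sup\lambda(m)=\lmin$. The intermediate values are
taken, by continuity along segments. \qed

\begin{lema}\label{decomp}
Let $-\delta\le\mu\le\lambda(m)$, and let $w\in X$ solve $L_mw+\mu w=g$. Then,
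with $C$ universal,
$$
\Big|w-\frac{\av w_m}{\av{\varphi_m}_m}\varphi_m\Big|\le C\|g\|_q\,d .
$$
\end{lema}
\pf Subtracting from $w$ the indicated multiple of $\varphi_m$ replaces $g$ by
$g-\av g_m\varphi_m/\av{\varphi_m}_m$, whose $L^q$ norm is at most $C\|g\|_q$.
So we may assume $\av w_m=0$. Then $a_\pm=\sup(\pm w/\varphi_m)\ge0$. The
functions $v_\pm=a_\pm\varphi_m\mp w$ are nonnegative, and they satisfy
$\inf v_\pm/d=0$ and $L_mv_\pm+\mu v_\pm\le|g|$. By Theorem \ref{harnack},
$\|v_\pm/d\|_{p_0}\le C\|g\|_q$. Since $v_++v_-=(a_++a_-)\varphi_m$, we obtain
$a_++a_-\le C\|g\|_q$. \qed

The last lemma is a variant of the isolation of $\lmin$ proved in \cite{QS}.

\begin{lema}\label{sign}
There is a universal $\eps_0>0$ with the following property. Let $w\in X$
satisfy $\LL^+[w]\ge0$. Suppose there are feedbacks $m_n$ such that
$\lambda(m_n)\ge-\eps_0$ and $\|(L_{m_n}w)^+\|_q\to0$. Then $w$ does not change
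sign.
\end{lema}
\pf Suppose $w$ takes a negative value. Then
$a_n=\sup(-w/\varphi_{m_n})\ge\|w^-\|>0$. The function
$v_n=w+a_n\varphi_{m_n}$ is nonnegative, $\inf v_n/d=0$, and
$L_{m_n}v_n\le(L_{m_n}w)^++\eps_0a_n$. By Theorem \ref{harnack},
$\|v_n/d\|_{p_0}\le C\eps_0a_n$ for large $n$. On the set $\{w>0\}$ we have
$v_n/d\ge ca_n$, so the measure of this set is at most $(C\eps_0)^{p_0}$. The
Alexandrov-Bakelman-Pucci inequality, applied in this set, gives
$$
\|w^+\|\le C\|w^+\|_N\le C\eps_0^{p_0/N}\|w^+\| .
$$
Hence $w\le0$ if $\eps_0$ is small. \qed

\section{The alternative. Proof of Theorems \ref{teo1} and \ref{teo2}}\label{sec4}

Let $\sigma$ be one of the signs $+$ and $-$. We call $m$ a
{\it $\sigma$-feedback} if $\sigma\lambda(m)>0$. The following proposition is
the heart of the paper.

\begin{prop}\label{main}
Suppose there is a $\sigma$-feedback $m_0$ with $\lambda(m_0)\ge-\eps_0$, and
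that one of the following conditions holds:
\begin{itemize}
\item[(a)] there is $K$ such that $\av{f_m}_m\ge-K|\lambda(m)|$ for all
$\sigma$-feedbacks;
\item[(b)] $\lambda_1^\sigma\ne0$, and $\av{f_m}_m\ge0$ whenever $\lambda(m)=0$.
\end{itemize}
Then for each $\tau\in(0,1]$ there is $u_\tau\in X$ such that
$H[u_\tau]=\tau\varphi$ and such that every $m$ with
$\|e_m[u_\tau]\|_q<\tau/(2C_0)$ is a $\sigma$-feedback. The family $(u_\tau)$ is
bounded in $X$. In particular, \eqref{hjb} has a solution.
\end{prop}
\pf {\it Step 1. Admissible feedbacks.} Fix $\tau\in(0,1]$. For $u\in X$ and
$t\ge\tau$ we set
$$
\G(u,t)=\big\{m\ \big|\ \|(L_mu-f_m-t\varphi)^-\|_q<\tau/(2C_0)\big\}.
$$
This set is convex. By \eqref{adj} and Lemma \ref{unif},
\begin{equation}\label{key}
-\lambda(m)\av u_m\ge\av{f_m}_m+t-\tau/2\qquad\mbox{for all }m\in\G(u,t).
\end{equation}
We claim that if $\G(u,t)$ contains a $\sigma$-feedback, then it contains only
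$\sigma$-feedbacks. Otherwise, moving along a segment in $\G(u,t)$ which starts
at a $\sigma$-feedback, we reach a first point $m$ with $\lambda(m)=0$. There
$\av{f_m}_m\ge0$: this is assumed in (b), and it follows by continuity from (a).
So \eqref{key} gives $0\ge\tau/2$, which is absurd. We say that $(u,t)$ is
{\it of type $\sigma$} if $\G(u,t)$ contains a $\sigma$-feedback.

\medskip\noindent
{\it Step 2. The homotopy.} Let $T=C_0\|\bar f\|_q+1$. For $s\in[0,2]$ we define
$$
(\theta,t)=(s,T)\ \mbox{ if }s\le1,\qquad
(\theta,t)=\big(1,\,T-(s-1)(T-\tau)\big)\ \mbox{ if }s\ge1,
$$
and we consider the equations
\begin{equation}\label{homot}
H_\theta[u]:=(1-\theta)(L_{m_0}u-f_{m_0})+\theta H[u]=t\varphi,\qquad u\in X .
\end{equation}
The operators $H_\theta$ are of HJB type, and their leading coefficients have a
common modulus of continuity. Let $\T_s(v)\in X$ be the solution $u$ of
$H_\theta[u]-\omega u=t\varphi-\omega v$. By Theorem \ref{regul}, $\T$ is a
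continuous compact map from $[0,2]\times C(\overline\Omega)$ into
$C(\overline\Omega)$. Its fixed points are the solutions of \eqref{homot}.

We shall use twice the following fact. If $v\in X\setminus\{0\}$, then
\begin{equation}\label{onesign}
L_{m_0}v\le0\ \mbox{ and }\ \LL^-[v]\le0\le\LL^+[v]\quad\Longrightarrow\quad
\sigma v\ge cd\ \mbox{ for some }c>0 .
\end{equation}
For $\sigma=+$ this follows from the maximum principle and Hopf's lemma. For
$\sigma=-$, Lemma \ref{sign} and Hopf's lemma give $v\ge cd$ or $v\le-cd$. The
first case is excluded, because $0\ge\av{L_{m_0}v}_{m_0}=|\lambda(m_0)|\av v_{m_0}$.

Applying \eqref{onesign} to $v$ and $-v$, we see that $L_{m_0}$ is injective. So
the affine map $\T_0$ has a unique fixed point $u^0$, whose index is $\pm1$. Let
$\mathcal C$ be the connected component of the set of solutions $(s,u)$ of
\eqref{homot} which contains $(0,u^0)$. By the Leray-Schauder continuation
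theorem \cite{LS}, either $\mathcal C$ is unbounded or it contains a point with
$s=2$.

\medskip\noindent
{\it Step 3. All points of $\mathcal C$ are of type $\sigma$.} This is true at
$(0,u^0)$, since $m_0\in\G(u^0,T)$. It is therefore enough to show that the
property is locally constant on $\mathcal C$. Let $(s_n,u_n)\to(s,u)$ in
$\mathcal C$, with parameters $(\theta_n,t_n)\to(\theta,t)$. Then $u_n\to u$
weakly in $X$. Given $\eps>0$, choose $m'$ with $\|e_{m'}[u]\|_p<\eps$, and put
$$
m=(1-\theta)m_0+\theta m',\qquad m_n=(1-\theta_n)m_0+\theta_nm' .
$$
By \eqref{homot},
$$
e_n:=t_n\varphi-L_{m_n}u_n+f_{m_n}=\theta_ne_{m'}[u_n]\ge0 .
$$
The functions $e_n$ are bounded in $L^p$, independently of $m'$. The first
expression for $e_n$ is affine in $u_n$, so $e_n$ converges weakly to
$t\varphi-L_mu+f_m=\theta e_{m'}[u]$. As $e_n\ge0$, this implies
$\limsup\|e_n\|_1\le C\eps$. By interpolation, $\limsup\|e_n\|_q$ is as small as
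we wish if $\eps$ is small. Replacing $m_n$ by $m$ changes $e_n$ by
$O(|\theta_n-\theta|)$ in $L^p$. So, for small $\eps$ and large $n$, the feedback
$m$ belongs to both $\G(u,t)$ and $\G(u_n,t_n)$. By Step 1, $(u_n,t_n)$ is of
type $\sigma$ if and only if $(u,t)$ is.

\medskip\noindent
{\it Step 4. The solutions of type $\sigma$ are bounded, uniformly in $s$ and
$\tau$.} Suppose $u_n$ are such solutions, with parameters
$\theta_n\to\theta$, $t_n$ and $\tau_n$, and that $\|u_n\|\to\infty$. A blow-up
limit $v$ solves
$$
(1-\theta)L_{m_0}v+\theta F[v]=0 .
$$
Since $F[v]\ge L_{m_0}v$, we have $L_{m_0}v\le0$, and \eqref{onesign} gives
$\sigma v\ge cd$. The convergence holds in $C^1(\overline\Omega)$, so along a
subsequence $\sigma u_n\ge R_n\varphi$ with $R_n\to\infty$. Take a
$\sigma$-feedback $m_n\in\G(u_n,t_n)$. By \eqref{key},
\begin{equation}\label{contr}
-|\lambda(m_n)|R_n\ge\av{f_{m_n}}_{m_n}+t_n-\tau_n/2 .
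\end{equation}
If $t_n=T$, the right-hand side is positive, which is impossible. Hence
$\theta_n=1$ for large $n$, and $F[v]=0$. By Theorem \ref{simple},
$\lambda_1^\sigma=0$. This excludes (b), so (a) holds. But then \eqref{contr}
gives $R_n\le K$, a contradiction.

\medskip
By Steps 2--4, $\mathcal C$ contains a point $(2,u_\tau)$, and $u_\tau$ has the
required properties. A subsequence of $u_\tau$ converges, as $\tau\to0$, to a
solution of \eqref{hjb}. \qed

\noindent{\bf Proof of Theorem \ref{teo1}.} Clearly 1 implies 2, and 3 implies
4. If $H[u]\le0$, then $L_mu\le f_m$ for all $m$. By \eqref{adj},
$$
\av{f_m}_m\ge-\lambda(m)\av u_m\ge-|\lambda(m)|\,\|u/\varphi\| ,
$$
so 2 implies 3. For the remaining implications we take $\sigma=+$ if $\lmin>0$,
and $\sigma=-$ if $\lmin=0$. In both cases Lemma \ref{unif} provides $m_0$;
recall that $\lpl<\lmin$. Statement 3 implies (a). When $\lpl<0<\lmin$,
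statement 4 implies (b). In either case Proposition \ref{main} gives a
solution. \qed

We note that the proof uses statement 3 only for feedbacks with
$\lambda(m)\ne0$.

\medskip
\noindent{\bf Proof of Theorem \ref{teo2}.} If $\lambda(m)>0$ and $L_mz=g$ with
$z\in X$, then \eqref{adj} and Lemma \ref{decomp} give
\begin{equation}\label{repr}
\Big|z+\frac{\av g_m}{\lambda(m)\av{\varphi_m}_m}\varphi_m\Big|\le C\|g\|_q\,d .
\end{equation}
Suppose $V(x_0)<\infty$ for some $x_0\in\Omega$. By \eqref{repr} with $z=u_m$,
and by Lemma \ref{unif}, the quotients $-\av{f_m}_m/\lambda(m)$ are bounded
above. This is condition (a) with $\sigma=+$, so \eqref{hjb} is solvable.

Conversely, suppose \eqref{hjb} is solvable. Each solution $u$ satisfies
$L_mu\le f_m$, so $u\ge V$ by the maximum principle. Condition (a) holds with
$\sigma=+$, by Theorem \ref{teo1}. Let $u_\tau$ be given by Proposition
\ref{main}, and let $m$ be such that $e=e_m[u_\tau]$ satisfies
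$\|e\|_q<\tau/(2C_0)$. Then $\lambda(m)>0$, and \eqref{key} and (a) give
$$
\lambda(m)\big(\|u_\tau/\varphi\|+K\big)\ge\tau/2 .
$$
We have $L_m(u_m-u_\tau)=e-\tau\varphi\le e$. Hence $u_m-u_\tau\ge z$, where
$z\in X$ solves $L_mz=e$. By \eqref{repr}, $\|z\|\le C_\tau\|e\|_q$, with
$C_\tau$ independent of $m$. Lemma \ref{dense} now gives $V\ge u_\tau$. Letting
$\tau\to0$ along a subsequence, we find a solution which is at most $V$. So $V$
is this solution, and it is the smallest one. \qed

\section{The critical numbers. Proof of Theorem \ref{teo3}}\label{sec5}

We fix $\lambda\in[\lpl,\lmin]$ and apply the previous section to $F+\lambda$,
with $f^\alpha=f:=t\varphi+h$. The principal eigenvalues become
$\lambda(m)-\lambda$, the adjoint eigenfunctions do not change, and
$\av f_m=t+\av h_m$. By Lemma \ref{unif}, the supremum in \eqref{tstar} is taken
over a nonempty set, and $|t^*(\mu)|\le C_0\|h\|_q$.

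If $\lpl<\lambda<\lmin$, statement 4 of Theorem \ref{teo1} reads
$t\ge t^*(\lambda)$. This is the first assertion of Part 1.

Let now $\lambda=\lambda_1^\pm$. Problem \eqref{par} is solvable if and only if
there is $K$ such that $-\av h_m-t\le K|\lambda(m)-\lambda|$ for all $m$ with
$\lambda(m)\ne\lambda$. Since $\av h_m$ is bounded, only the feedbacks with
$\lambda(m)$ close to $\lambda$ matter. Therefore
\begin{equation}\label{slope}
\eqref{par}\mbox{ is solvable}\quad\Longleftrightarrow\quad
\limsup_{\mu\to\lambda}\frac{t^*(\mu)-t}{|\mu-\lambda|}<+\infty .
\end{equation}
In particular, with $\bar t=\limsup_{\mu\to\lambda}t^*(\mu)$, the problem is
solvable for $t>\bar t$ and is not solvable for $t<\bar t$.

Suppose that $\liminf_{\mu\to\lambda}t^*(\mu)<t<\bar t$ for some $t$. Then there
are $\mu_n\in(\lpl,\lmin)$ tending to $\lambda$, and $u_n\in X$ such that
$F[u_n]+\mu_nu_n=f$. If a subsequence of $u_n$ is bounded, it has a limit point
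which solves \eqref{par}. Otherwise $u_n/\|u_n\|\to\varphi_1^\pm$ in
$C^1(\overline\Omega)$, by Theorem \ref{simple}. Then $(\lambda-\mu_n)u_n\le0$
for large $n$, so $F[u_n]+\lambda u_n\le f$, and \eqref{par} is solvable by
Theorem \ref{teo1}. Both conclusions contradict $t<\bar t$. This proves Part 2.

Part 3 follows from \eqref{tstar} and Lemma \ref{unif}, by passing to the limit
when $\lambda=\lambda_1^\pm$. The next lemma completes the proof of Part 1.

\begin{lema}\label{line}
Let $\lambda\in[\lpl,\lmin]$ and $t=t^*(\lambda)$. Suppose the set $S$ of
solutions of \eqref{par} is not empty. If $\lpl<\lambda<\lmin$, then $S$ is a
point or a compact segment whose direction is a positive function. If
$\lambda=\lambda_1^\pm$, then $S=\{u^*+s\varphi_1^\pm\,|\,s\ge0\}$ for some
$u^*\in X$.
\end{lema}
\pf By the definition of $t^*(\lambda)$, there are feedbacks $m_n$ such that
$\lambda(m_n)\to\lambda$ and $\av f_{m_n}\to0$. Let $u\in X$ satisfy
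$F[u]+\lambda u\le f$, and put $g_n=f-L_{m_n}u-\lambda u\ge0$. By \eqref{adj},
$\av{g_n}_{m_n}\to0$, so $\|g_n\|_{p_0}\to0$ by Lemma \ref{unif}. Since $g_n$ is
bounded in $L^p$, we get $g_n\to0$ in $L^q$. As
$0\le f-F[u]-\lambda u\le g_n$, the function $u$ is a solution. Thus every
supersolution in $X$ is a solution, and $S$ is convex.

Let $w\not\equiv0$ be the difference of two elements of $S$. By the above,
$L_{m_n}w+\lambda(m_n)w\to0$ in $L^q$. By Lemma \ref{decomp} there are numbers
$a_n$ such that $w-a_n\varphi_{m_n}\to0$ uniformly. Then $|a_n|\to\|w\|$, the
function $w$ has a constant sign, and $\varphi_{m_n}\to|w|/\|w\|$. The sequence
$m_n$ does not depend on $w$. So $S$ is a closed convex subset of a line, whose
direction is a positive function.

If $S$ is unbounded in some direction, a blow-up limit shows that this direction
is an eigenfunction for $\lambda$. By Theorem \ref{simple}, $S$ is bounded if
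$\lpl<\lambda<\lmin$, and it can be unbounded only in the direction
$\varphi_1^\pm$ if $\lambda=\lambda_1^\pm$. In the latter case, if $u\in S$ and
$s\ge0$, then $u+s\varphi_1^\pm$ is a supersolution, so it belongs to $S$. \qed

\section{Resonance at $\lambda=\lambda_1^\pm$. Proof of Theorems \ref{teo4} and
\ref{teo5}}\label{sec6}

In this section we replace $F$ by $F+\lambda$. So $\lambda=0$, $F[\psi]=0$, and
the equation is $F[u]=f=t\varphi+h$. We write $t^*(h)$ for its threshold. Note
that $\lambda(m)\av\psi_m>0$ whenever $\lambda(m)\ne0$.

\medskip
\noindent{\bf Proof of Theorem \ref{teo4}.} Part 1 follows from \eqref{slope}
and Lemma \ref{line}.

Let $t>t^*(h)$ and let $u$ be a solution. By \eqref{adj},
\begin{equation}\label{ident}
\lambda(m)\av u_m=-\av f_m+\av{e_m[u]}_m .
\end{equation}
Choose $m_n$ such that $e_{m_n}[u]\to0$ in $L^p$. Theorem \ref{teo1}, applied
for some $t'\in(t^*(h),t)$, gives $\av f_m\ge t-t'-K|\lambda(m)|$ for all $m$.
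Together with \eqref{ident}, this shows that
\begin{equation}\label{away}
\liminf_{n\to\infty}|\lambda(m_n)|>0 .
\end{equation}
We divide \eqref{ident} by $\lambda(m)\av\psi_m$. The quotient
$\av u_m/\av\psi_m$ lies between the infimum and the supremum of $u/\psi$. Using
$e_m[u]\ge0$ for all $m$, and \eqref{away} for the sequence $m_n$, we obtain
$$
\inf_\Omega\frac u\psi\le s(t)\le\sup_\Omega\frac u\psi .
$$
It remains to bound the oscillation of $u/\psi$ by $C\|f\|_p$. By Theorem
\ref{simple}, the only possible blow-up limit is $\psi$. Hence there is $C_1$,
depending only on $F,\Omega,p$, such that $\|u\|>C_1\|f\|_p$ implies
$a:=\inf u/\psi>0$. In this case $F[u]-F[a\psi]=f$. So $v=|u-a\psi|$, which is
$u-a\psi$ or $a\psi-u$ throughout $\Omega$, satisfies the hypotheses of Theorem
\ref{harnack}, Part 2, with $g=f$. As $\inf v/d=0$, we get $v\le C\|f\|_p\,d$.
If instead $\|u\|\le C_1\|f\|_p$, then $|u|\le C\|f\|_p\,d$ by Theorem
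\ref{regul}. This proves Part 2.

For Part 3, we have $\lambda(m)\le0$ for all $m$. Since there is no solution at
the threshold, the norms of all solutions tend to infinity as
$t\searrow t^*(h)$, and their blow-up limit is $\fimin$. So, given $R$, all
solutions satisfy $u\le-R\varphi$ if $t$ is close enough to $t^*(h)$. Suppose
$u$ and $\tilde u$ are two different solutions, labelled so that $w=\tilde u-u$
is positive somewhere. Let $m_n$ be chosen for $u$ as above. If $R$ is large,
\eqref{ident} gives $\lambda(m_n)\ge-\eps_0$ for large $n$. Moreover
$L_{m_n}w\le e_{m_n}[u]$ and $\LL^-[w]\le0\le\LL^+[w]$. By Lemma \ref{sign} and
Hopf's lemma, $w\ge cd$. Then
$$
|\lambda(m_n)|\av w_{m_n}=\av{L_{m_n}w}_{m_n}\le C_0\|e_{m_n}[u]\|_q\to0,
$$
which contradicts \eqref{away}. \qed

For $w\in X$ the function $s\mapsto F[w+s\psi]$ is nonincreasing, by
subadditivity, and it is at least $-F[-w]$ for $s\ge0$. So the limit
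$$
F'[w]=\lim_{s\to+\infty}F[w+s\psi]
$$
exists in $L^p(\Omega)$, and $F'$ is a Lipschitz map from $X$ to $L^p(\Omega)$.

\begin{lema}\label{tangent}
Let $w\in X$. If $z\in X$ and $F[z]\le F'[w]$, then $z-w$ is a multiple of
$\psi$ and $F[z]=F'[w]$. Moreover, $t^*(F'[w])=0$.
\end{lema}
\pf For large $s$ the function $y=w+s\psi-z$ has the sign of $\psi$, and
$F[y]\ge F[w+s\psi]-F[z]\ge0$. By Theorem \ref{simple}, $y$ is a multiple of
$\psi$. So $z=w+s'\psi$ for some $s'\in\R$, and $F[z]\ge F'[w]$.

It follows that $F[z]=F'[w]-\eps\varphi$ has no solution for $\eps>0$, so
$t^*(F'[w])\ge0$. On the other hand $t^*(F[w+s\psi])\le0$ for all $s$, and $t^*$
is continuous. \qed

\noindent{\bf Proof of Theorem \ref{teo5}.} 1. Let $E_k$ be the set of $h$ for
which there is a solution $u$ at the threshold with $\|u\|\le k$. This set is
closed, since $t^*$ is continuous, and it is invariant under addition of
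multiples of $\varphi$. We show that it has empty interior.

Suppose $h_0$ is an interior point of $E_k$. We may assume $t^*(h_0)=0$. Let
$F[u_0]=h_0$. By Lemma \ref{line}, $F'[u_0]=h_0$. So $F'[w]\in E_k$ for all $w$
close to $u_0$ in $X$. By Lemma \ref{tangent}, for each such $w$ there is $s$
with $F[w+s\psi]=F'[w]$ and $\|w+s\psi\|\le k$. Then $|s|\le k'$, for some $k'$
independent of $w$. By monotonicity, $F[w+k'\psi]=F[w+(k'+1)\psi]$. Hence
\begin{equation}\label{additive}
F[y+\psi]=F[y]+F[\psi]
\end{equation}
for all $y$ in a neighbourhood of $y_0=u_0+k'\psi$ in $X$.

By hypothesis, $F[u]$ is the sum of
$F_0(D^2u,x)=\sup_\alpha\mathrm{tr}(A^\alpha(x)D^2u)$ and of a linear first
order operator. Let $M$ be a symmetric matrix, and let $\chi\in C_c^\infty(\R^N)$
satisfy $D^2\chi=M$ in the unit ball. For $x_0\in\Omega$, the function
$\eta^2\chi((x-x_0)/\eta)$ tends to zero in $X$ as $\eta\to0$. We add it to $y_0$
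in \eqref{additive} and obtain
$$
F_0(D^2y_0+M+D^2\psi,x)=F_0(D^2y_0+M,x)+F_0(D^2\psi,x)
$$
almost everywhere near $x_0$. Since $x_0$ is arbitrary, this holds almost
everywhere in $\Omega$. Using a countable dense set of matrices, we see that for
almost every $x$ it holds for all $M$. The choice $M=-D^2y_0(x)-D^2\psi(x)$ gives
$F[-\psi]=-F[\psi]=0$. So $\psi$ and $-\psi$ are eigenfunctions for the same
eigenvalue, which contradicts $\lpl<\lmin$. Thus $E=\bigcup_kE_k$ is meagre.

2. Suppose $h\notin E$. As $t\searrow t^*(h)$, the solutions are unbounded and
their blow-up limit is $\psi$. So for some $t>t^*(h)$ there is a solution $u$
which has the sign of $\psi$. By hypothesis, $F$ is additive on the functions
with this sign. Hence $F'[u]=F[u]=t\varphi+h$. By Lemma \ref{tangent},
$0=t^*(t\varphi+h)=t^*(h)-t$, a contradiction. \qed

\section{Isaacs operators. Proof of Theorem \ref{teo6}}\label{sec7}

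Here $\lambda_1^\pm=\lambda_1^\pm(I)$. We use the following facts from \cite{A}
and the references given there. The operator $I-\omega$ satisfies the comparison
principle, and its Dirichlet problem is uniquely solvable for continuous
right-hand sides, with $C^{1,\alpha}(\overline\Omega)$ estimates \cite{W}. The
difference of two viscosity solutions satisfies the corresponding inequalities
for $\LL^\pm$, and Hopf's lemma holds. There is no eigenvalue in $(\lpl,\lmin)$,
and the eigenfunctions for $\lmin$ are the positive multiples of a negative
function $\fimin$. If $\mu<\lmin$, there is $z\le0$ which vanishes on
$\partial\Omega$ and solves $I[z]+\mu z=1$.

We also need a theorem of Krylov, which provides strong supersolutions for
nonconvex equations.

\begin{teo}[\cite{K}]\label{krylov}
There is a convex, positively homogeneous, uniformly elliptic operator $P$ with
constant coefficients such that, for all $g\in C(\overline\Omega)$ and $k>0$, the
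equation
$$
\max\{I[v]-\omega v-g,\ P[v]-k\}=0
$$
has a strong solution $v_k\in X$. The functions $v_k$ are bounded in
$C^\beta(\overline\Omega)$ for some $\beta>0$, independently of $k$.
\end{teo}

Since $I\le F_n$, definition \eqref{eig} gives
$\lpl(F_n)\le\lpl<\lmin\le\lmin(F_n)$. So $t_n^*(\lambda)$ is defined for all $n$,
and $|t^*_n(\lambda)|\le C_0\|h\|_q$. Thus $t^*_I(\lambda)$ is finite.

\medskip\noindent
{\it Nonexistence.} Let $u$ solve \eqref{isa}. We apply Theorem \ref{krylov} with
$g=td+h-(\lambda+\omega)u$. By stability and uniqueness of viscosity solutions,
$v_k\to u$ uniformly as $k\to\infty$. The proof of Lemma \ref{dense} applies to
an infimum as well. It gives feedbacks $n_k$ such that
$\|F_{n_k}[v_k]-I[v_k]\|_p\to0$. Hence
$$
F_{n_k}[v_k]+\lambda v_k\le td+h+g_k,\qquad g_k\to0\ \mbox{ in }L^p(\Omega).
$$
By Theorems \ref{teo1} and \ref{teo3},
$t\ge t^*_{n_k}(\lambda)-C\|g_k\|_p$, with $C$ universal. So
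$t\ge t^*_I(\lambda)$.

\medskip\noindent
{\it Existence.} Let $t>t''>t'>t^*_I(\lambda)$. By Theorem \ref{teo3} there are
$n$ and $\bar u\in X$ such that $F_n[\bar u]+\lambda\bar u=t'd+h$. For all $\mu$
close to $\lambda$ we then have $I[\bar u]+\mu\bar u\le t''d+h$, almost
everywhere and therefore in the viscosity sense.

Fix such a $\mu\in[\lpl,\lmin)$. We work in the space of $C^1(\overline\Omega)$
functions which vanish on $\partial\Omega$, and we write $v\ll w$ if $w-v\ge cd$
for some $c>0$. Let $\T(v)$ be the solution of the Dirichlet problem for
$$
I[u]-\omega u=td+h-(\omega+\mu)v .
$$
The map $\T$ is compact and order preserving, and its fixed points solve
\eqref{isa} with $\mu$ in place of $\lambda$. Put $\underline u=sz$, where $z$ is
as above and $s>\|td+h\|$ is so large that $\underline u\ll\bar u$. By comparison
and Hopf's lemma, $\underline u\ll\T(\underline u)$ and $\T(\bar u)\ll\bar u$.
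Hence, for large $R$, the map $\T$ sends the closure of the open convex set
$$
\mathcal O=\{v\ |\ \underline u\ll v\ll\bar u,\ \|v\|_{C^1}<R\}
$$
into $\mathcal O$. So $\deg(\mathrm{Id}-\T,\mathcal O,0)=1$. If $\lambda<\lmin$,
we take $\mu=\lambda$ and obtain a solution of \eqref{isa}.

Let now $\lambda=\lmin$ and $\mu\in(\lpl,\lmin)$. Since $\mu$ is not an
eigenvalue, the solutions are bounded in $C^1(\overline\Omega)$ when $t$ varies
in a compact set. There are none for $t<t_I^*(\mu)$. So the degree of
$\mathrm{Id}-\T$ in a large ball is zero, and there is a fixed point
$u_\mu\notin\mathcal O$. We may take $s$ and $R$ so large that all fixed points
satisfy $\underline u\ll u$ and $\|u\|_{C^1}<R$. Then the relation
$u_\mu\ll\bar u$ is false. If $\|u_\mu\|\to\infty$ along a sequence
$\mu\nearrow\lmin$, then $u_\mu/\|u_\mu\|\to\fimin$ in $C^1(\overline\Omega)$,
and $u_\mu\ll\bar u$ eventually. So $u_\mu$ stays bounded, and a subsequence
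converges to a solution of \eqref{isa}.

Finally, if $\lpl<\lambda<\lmin$, the solutions stay bounded as
$t\searrow t^*_I(\lambda)$, because $\lambda$ is not an eigenvalue. A limit of
them solves \eqref{isa} for $t=t_I^*(\lambda)$. This completes the proof of
Theorem \ref{teo6}. \qed

\end{document}
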